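\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Grav}{\mathcal{G}\mathit{rav}}
\newcommand{\Hycom}{\mathcal{H}\mathit{ycom}}
\newcommand{\cy}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The gravity and hypercommutative operads]{The universal curve and the
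duality of the gravity and hypercommutative operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper gives an elementary proof of Getzler's theorem \cite{G95} that the
hypercommutative operad $\Hycom$, made from the homology of the moduli spaces
$\Mbar_{0,n}$, and the gravity operad $\Grav$, made from the homology of the
open moduli spaces $\M_{0,n}$, are Koszul and dual to one another. We begin
with the two kinds of algebra concerned.

Given elements $x_i$ of a chain complex, indexed by a finite set $N$, write
$x_I$ for the list of those with $i\in I$, and $\pm$ for the Koszul sign of a
reordering. A hypercommutative algebra has a graded symmetric operation
$(x_1,\dots,x_n)$ of degree $2(n-2)$ for each $n\ge2$, and for distinct
$a,b,c\in N$,
\begin{equation}\label{hycom}
\sum_{\substack{I\subset N\\ a,b\in I,\ c\notin I}}\pm((x_I),x_{N\setminus I})
=\sum_{\substack{I\subset N\\ b,c\in I,\ a\notin I}}\pm((x_I),x_{N\setminus I}).
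\end{equation}
A gravity algebra $A$ has a graded antisymmetric bracket of degree $2-n$ for
each $n\ge2$. The signs are simplest if we view these brackets as graded
symmetric operations $\{x_1,\dots,x_n\}$ of degree $1$ on $\Sigma^{-1}A$. There
is then one relation for each $I\subset N$ with $|I|\ge3$:
\begin{equation}\label{grav}
\sum_{p\subset I,\ |p|=2}\pm\{\{x_p\},x_{N\setminus p}\}
=\begin{cases}\pm\{\{x_I\},x_{N\setminus I}\},& I\ne N,\\ 0,& I=N.\end{cases}
\end{equation}

Getzler's theorem consists of Theorems 4.6 and 4.13 of \cite{G95}, the second
of which is joint work with Kontsevich. It says that there is a natural
quasi-isomorphism of cyclic operads from the cobar construction $\BB\Hycom$ to
$\Grav$, that $\Hycom$ is generated by the fundamental classes with relations
\eqref{hycom}, and that it is Koszul with quadratic dual $\Grav$. We prove all
of this, over any field, in Theorems \ref{main} and \ref{relations}. The
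presentation \eqref{grav} of $\Grav$, which is an input to Getzler's argument,
is one of our conclusions.

Everything rests on one exactness statement. The cohomology groups $H^j(Y)$ of
the strata $Y$ of $\Mbar_{0,n}$ form a complex under the residue maps, and we
must show that it is exact for $j>0$. We do so by regarding $\Mbar_{0,n+1}$ as
the universal curve over $\Mbar_{0,n}$. A stable curve of genus $0$ is the
disjoint union of one marked point and of one affine line for each component.
The Gysin sequences of these lines cancel most of the complex, and what is left
is built from the same complexes with fewer marked points. The only topology
needed is the Gysin sequence, the K\"unneth formula, Poincar\'e duality and the
spectral sequence of a filtered space.

There are two established approaches to the theorem. Getzler's, which develops
ideas of Beilinson and Ginzburg \cite{BG} and Ginzburg and Kapranov \cite{GK},
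obtains exactness from Deligne's mixed Hodge theory, by comparing the weights
of $\M_{0,n}$ and $\Mbar_{0,n}$. Its most economical form known to us is that
of Alm and Petersen \cite[Theorem 1.3]{AP}; see also Dupont and Vallette
\cite{DV}. This is the work closest to ours. We use the same spectral sequence
and edge map as \cite{AP}, and our induction replaces the appeal to purity,
which is described there as unavoidable. For the relations, Getzler also uses
the presentation of $\Grav$ that he derived from the little discs operad in
\cite{G94}. The two definitions of $\Grav$ involved were compared by Dupont and
Horel \cite{DH}. We need neither of these results.

The second approach, due to Dotsenko and Khoroshkin \cite[Theorem 5.16]{DK},
constructs a quadratic Gr\"obner basis; see also \cite{D,DHSS}. It starts from
the presentations and the known dimensions of the gravity operad, so that the
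link with the moduli spaces has to be supplied separately. Our proof needs no
monomial order and no dimension count. There are also combinatorial versions of
the duality, for matroids and tropical fans \cite{BDF,Coron,AmP}. To apply them
to $\Mbar_{0,n}$, one must first know its cohomology. We assume nothing about
this cohomology: the additive generators of Keel \cite{Keel} and the relations
of Kontsevich and Manin \cite{KM} come out of the proof.

We have not found the proof of Theorem \ref{exact} in the literature, but its
ingredients have precedents. Induction along the universal curve is the method
of Keel, who factors it through blowups. The pieces left by our cancellation
match his recursion for the Betti numbers, and resemble the semi-small
decomposition of \cite{BHMPW}. Lemma \ref{line} is the inductive step in
Arnold's computation of the cohomology of configuration spaces \cite{Arnold}.
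We use it much as Milnor's exact sequence \cite{Milnor} is used to prove the
homotopy invariance of Gersten complexes \cite{Rost}. Complexes of that kind,
supported on the strata of $\Mbar_{0,n}$, have recently been studied by Hennig
\cite{Hennig}. The description of \eqref{hycom} by divisors of cross-ratios goes
back to \cite{Keel,KM}.

\section{Cyclic operads}

This section fixes notation, which follows \cite{G95}, and contains the formal
part of the argument. Complexes and (co)homology are taken over an arbitrary
field $\F$.

\subsection{Trees and free operads}
A cyclic $\mathbb{S}$-module $\cV$ assigns a finite-dimensional chain complex
$\cV\cy{S}$ to each finite set $S$ with $|S|\ge3$, functorially in bijections.
Our cyclic operads \cite{cyclic} are of this kind, and have no unit. Choosing
an output $0$ gives the underlying operad, with
$\cV(n)=\cV\cy{\{0,\dots,n\}}$.

An $S$-tree is a tree whose legs are labelled by $S$ and whose vertices have
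valence at least $3$. The word edge always means internal edge, and $\Leg(v)$
is the set of flags at a vertex $v$. The free cyclic operad on $\cV$ is a sum
over isomorphism classes of $S$-trees,
\[
\TT\cV\cy{S}=\bigoplus_T\cV\cy{T},\qquad
\cV\cy{T}=\bigotimes_v\cV\cy{\Leg(v)} .
\]
Let $\TT_1\cV$ be the part indexed by trees with one edge. An operad is
quadratic, with generators $\cV$, if it is the quotient of $\TT\cV$ by an ideal
generated in $\TT_1\cV$.

\subsection{The cobar construction}\label{cobar}
Put $\cV^\vee\cy{S}=\Sigma^{|S|-3}\sgn_S\otimes\cV\cy{S}^*$. The transposes of
the products of a cyclic operad $\cA$ form a map
$\partial:\cA^\vee\to\TT_1\cA^\vee$ of degree $-1$. It extends to a derivation
of $\TT\cA^\vee$, and associativity of the products is equivalent to
$\partial^2=0$. The cobar construction $\BB\cA$ is $\TT\cA^\vee$, with
$\partial$ added to its internal differential.

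The signs may be described as follows. If $A$ is an $\cA$-algebra, then
$\Sigma^{-1}A$ is an algebra over the operad
$\Lambda^{-1}\cA(n)=\Sigma^{n-1}\sgn_n\otimes\cA(n)$. Up to even shifts of
degree, $\cA^\vee$ is $\Sigma^{-1}(\Lambda^{-1}\cA)^*$, and $\partial$ is the
desuspended transpose of the products of $\Lambda^{-1}\cA$, with Koszul signs.

The counit of the bar--cobar adjunction is a morphism of dg cyclic operads
$\varepsilon:\BB\BB\cA\to\cA$. On the generators $(\BB\cA)^\vee$, it is the
transpose of the inclusion $\cA^\vee\subset\BB\cA$. The next result is standard
\cite[Theorem 3.2.16]{GK}; we recall why it holds over any field.

\begin{proposition}\label{double}
The contravariant functor $\BB$ preserves quasi-isomorphisms, and $\varepsilon$
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
An $S$-tree has no automorphisms, so no coinvariants occur in $\TT$. For the
first claim, filter by the number of edges and apply the K\"unneth formula.
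For the second, $\BB\BB\cA\cy{S}$ is a sum of shifted copies of $\cA\cy{T}$,
one for each tree $T$ and each subset of its edges. Filter by the number of
edges of $T$. The graded piece belonging to $T$ is
$\cA\cy{T}\otimes(\F\xrightarrow{\sim}\F)^{\otimes\Edge(T)}$, which is acyclic
if $T$ has an edge. The remaining piece is $\cA\cy{S}$, on which $\varepsilon$
is the identity.
\end{proof}

\subsection{Levels and quadratic duals}
A \emph{level grading} of a cyclic operad $\cA$ with zero differential is a
decomposition $\cA=\bigoplus_{j\ge0}\cA_j$ of cyclic $\mathbb{S}$-modules such
that products of $\cA_i$ with $\cA_j$ lie in $\cA_{i+j+1}$. Define the level of
a decorated tree in $\BB\cA$ to be the sum of the levels of its decorations.
Then $\partial$ lowers the level by one, and the homology in level $0$ is the
quadratic operad
\[
\cA^!=\TT\cA_0^\vee/(\partial\cA_1^\vee).
\]
Its space of relations $\partial\cA_1^\vee$ is the annihilator of the kernel of
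$\TT_1\cA_0\to\cA_1$. So if $\cA$ is quadratic with generators $\cA_0$, then
$\cA^!$ is its quadratic dual. In that case, $\cA$ is called Koszul if
$\BB\cA\to\cA^!$ is a quasi-isomorphism.

\begin{lemma}\label{formal}
Let $\cA$ and $\cB$ have level gradings. Let $\Psi:\BB\cA\to\cB$ be a
quasi-isomorphism of cyclic operads which kills $\cA_j^\vee$ for $j>0$ and maps
$\cA_0^\vee$ isomorphically onto $\cB_0$. Then
$\Phi=\varepsilon\circ\BB\Psi:\BB\cB\to\cA$ is a quasi-isomorphism. Both
operads are quadratic and Koszul, with generators $\cA_0$ and $\cB_0$, and
$\cA^!\cong\cB$, $\cB^!\cong\cA$.
\end{lemma}

\begin{proof}
The quasi-isomorphism $\Psi$ vanishes in positive level. Hence the homology of
$\BB\cA$ lies in level $0$, and $\cA^!\cong\cB$. In particular, $\cB$ is
quadratic with generators $\cB_0$. By Proposition \ref{double}, $\Phi$ is a
quasi-isomorphism. Its restriction $\cB^\vee\to\cA$ to the generators is the
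transpose of the restriction $\cA^\vee\to\cB$ of $\Psi$. So $\Phi$ satisfies
the hypotheses with $\cA$ and $\cB$ exchanged, and the same reasoning applies
to it.
\end{proof}

\section{The residue complex of $\Mbar_{0,n}$}

In this section, we construct the residue complex, recognize it as the cobar
construction of the gravity operad, and prove that it is exact in positive
level.

\subsection{Strata}
We use the following parts of Knudsen's construction \cite{Knudsen}. The moduli
space $\Mbar_S$ of stable $S$-pointed curves of genus $0$ is a smooth compact
complex variety of dimension $|S|-3$. The curves with dual graph $T$ form a
stratum $Y\cong\prod_v\M_{\Leg(v)}$. Gluing identifies $\prod_v\Mbar_{\Leg(v)}$
with the closure $\overline Y$, which is the union of the strata whose trees
contract to $T$. If $S^+=S\sqcup\{*\}$, the forgetful map
$\pi:\Mbar_{S^+}\to\Mbar_S$ is the universal curve.

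Write $Y'\prec Y$ if $Y'$ is a stratum of codimension one in $\overline Y$. Its
tree is obtained by splitting one vertex of $T$ in two. The union $Y\cup Y'$ is
open in $\overline Y$, and contains $Y'$ as a smooth closed divisor.

\subsection{Residues}
A smooth closed divisor $Z$ in a complex manifold $W$ has a Gysin sequence
\[
\cdots\to H^j(W)\to H^j(W\setminus Z)\xrightarrow{\ \Res_Z\ }H^{j-1}(Z)
\to H^{j+1}(W)\to\cdots,
\]
Poincar\'e dual to the long exact sequence in Borel--Moore homology. For a map
$f$ to $\C^\times$, let $\langle f\rangle$ be the pullback of the standard
generator of $H^1(\C^\times)$. The residue has the usual properties:
\begin{itemize}
\item[(R1)] it commutes with pullback along holomorphic submersions $W'\to W$;
\item[(R2)] $\Res_Z(\alpha\beta)=\Res_Z(\alpha)\,\beta|_Z$ for
$\beta\in H^\bullet(W)$, and in particular $\Res_Z\beta=0$;
\item[(R3)] $\Res_Z\langle f\rangle=\ord_Zf$, if $f$ is meromorphic on $W$
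with no zeros or poles outside $Z$.
\end{itemize}

\subsection{The residue complex}\label{complex}
Let $X$ be a product of spaces $\Mbar_S$, with the product stratification. Sum
over its strata to form
\[
K(X)=\bigoplus_YH^\bullet(Y),\qquad
\partial\alpha=\sum_{Y'\prec Y}\Res_{Y'}\alpha\quad
\text{for }\alpha\in H^\bullet(Y).
\]
We give $H^j(Y)$ level $j$ and degree $2\dim Y-j$, so that $\partial$ lowers
both by one.

Let $X_p$ be the union of the strata of dimension at most $p$. By Poincar\'e
duality on the strata, the spectral sequence of this filtration is
\begin{equation}\label{ss}
E^1_{pq}=H_{p+q}(X_p,X_{p-1})=\bigoplus_{\dim Y=p}H^{p-q}(Y)
\ \Longrightarrow\ H_{p+q}(X).
\end{equation}
The component of $d^1$ from $Y$ to $Y'$ is the Borel--Moore boundary map of
$Y'\subset Y\cup Y'$, which is the residue. Thus $(K(X),\partial)=(E^1,d^1)$,
and in particular $\partial^2=0$. By (R1), (R2) and the K\"unneth formula,
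\begin{equation}\label{kunneth}
K(X\times X')\cong K(X)\otimes K(X')
\end{equation}
as complexes.

\subsection{The two operads}\label{operads}
Put
\[
\Hycom\cy{S}=H_\bullet(\Mbar_S),\qquad
\Grav\cy{S}=\Sigma^{3-|S|}\sgn_S\otimes H_\bullet(\M_S).
\]
The products of $\Hycom$ are induced by gluing curves. By \eqref{kunneth},
gluing also makes the complexes $K\cy{S}=K(\Mbar_S)$ into a dg cyclic operad
$K$. Apart from its differential, $K$ is free on the contributions of the open
strata, which are
\[
\Sigma^{2(|S|-3)}H_\bullet(\M_S)^*=\Grav^\vee\cy{S},
\]
and $\partial$ maps these generators into $\TT_1\Grav^\vee$. By \S\ref{cobar},
the suspended transposes of the residues therefore make $\Grav$ a cyclic
operad, with
\[
\BB\Grav=K .
\]
This is the gravity operad as defined in \cite[\S3.4]{G95}. Placing $H_j(\M_S)$
in level $j$ gives it a level grading, which induces the one already defined on
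$K$.

\subsection{The universal curve}
Fix $0\in S$, put $N=S\setminus\{0\}$, and direct every $S$-tree towards the
leg $0$, its root. For a vertex $v$, let $\In(v)$ be the set of edges and legs
entering $v$, and let $I(v)\subset N$ be the set of legs whose path to the root
passes through $v$. Distinct vertices have distinct sets $I(v)$. For
$I\subset N$ with $|I|\ge2$, let $D_I$ be the union of the strata whose tree
has a vertex with $I(v)=I$. Then $D_N=\Mbar_S$, and the other $D_I$ are the
boundary divisors
\begin{equation}\label{divisor}
D_I\cong\Mbar_{0,|I|+1}\times\Mbar_{0,|S|-|I|+1}.
\end{equation}

Let $Y\subset\Mbar_S$ be the stratum with tree $T$. Its preimage under $\pi$
consists of two kinds of strata. For each vertex $v$ of $T$, there is a stratum
$Y_v$, where $*$ is a smooth unmarked point of the component $v$. For each edge
or leg $e$ of $T$, there is a stratum $Y_e\cong Y$, the section traced out by
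the corresponding node or marked point.

\begin{lemma}\label{line}
For each vertex $v$, there is an exact sequence
\[
0\to H^j(Y)\xrightarrow{\ \pi^*\ }H^j(Y_v)\xrightarrow{\ \Res\ }
\bigoplus_{e\in\In(v)}H^{j-1}(Y_e)\to0 .
\]
\end{lemma}

\begin{proof}
Take the coordinate $z$ on the component $v$ which is $\infty$ at the outgoing
special point, and $0$ and $1$ at two chosen incoming ones. It identifies the
union of $Y_v$ and the $Y_e$, $e\in\In(v)$, with $Y\times\C$. The $Y_e$ become
the disjoint graphs of holomorphic functions $z_e$. By (R2) and (R3), the class
$\langle z-z_e\rangle\,\pi^*\beta$ has residue $\beta$ on $Y_e$ and $0$ on the
other graphs. So the residue map is onto, and the Gysin sequence of the union
of the graphs in $Y\times\C$ breaks into the stated short exact sequences.
\end{proof}

\begin{theorem}\label{exact}
The complex $K\cy{S}$ has no homology in positive level.
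\end{theorem}

\begin{proof}
Call a complex graded by level a \emph{resolution} if its homology lies in
level $0$. Tensor products and extensions of resolutions are resolutions. If
$|S|=3$, then $K\cy{S}=\F$ is a resolution. Assume the theorem for sets of at
most $|S|$ elements; we prove it for $S^+$. By \eqref{kunneth} and
\eqref{divisor}, every $K(D_I)$ is a resolution.

\smallskip\noindent\emph{Step 1: the pulled back classes form a subcomplex.}
For a stratum $Y\subset\Mbar_S$ with tree $T$, a vertex $v$ of $T$ and a class
$\alpha\in H^\bullet(Y)$, put $\alpha_v=\pi^*\alpha\in H^\bullet(Y_v)$. The
strata of codimension one in the closure of $Y_v$ are of two kinds.

The first are the $Y_e$ with $e$ incident to $v$. As $\pi$ maps $Y_v\cup Y_e$
to $Y$, the class $\alpha_v$ extends across $Y_e$ and has no residue there.

The second are the $Y'_w$, where $Y'\prec Y$ has tree $T'$, and $w$ maps to $v$
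under the contraction $T'\to T$. The map $\overline{Y_v}\to\overline Y$ is the
universal curve of the factor $\Mbar_{\Leg(v)}$, times the identity of the
other factors. Its open subset $Y_v\cup Y'_w$ contains no node of a fibre, so
$\pi:Y_v\cup Y'_w\to Y\cup Y'$ is a submersion. Now (R1) gives
\begin{equation}\label{pullback}
\partial\alpha_v=\sum_{Y'\prec Y}\ \sum_{w\mapsto v}(\Res_{Y'}\alpha)_w .
\end{equation}
Hence the classes $\alpha_v$ span a subcomplex $P\subset K\cy{S^+}$. By Lemma
\ref{line}, it has one summand $H^\bullet(Y)$ for each pair $(Y,v)$.

\smallskip\noindent\emph{Step 2: $P$ is a resolution.}
The inner sum in \eqref{pullback} has one or two terms. Exactly one has
$I(w)=I(v)$. A second occurs when $v$ is the vertex that splits, and it has
$I(w)\subsetneq I(v)$. So $P$ is filtered by $|I(v)|$, and only the first term
survives in the associated graded complex. The pairs $(Y,v)$ with $I(v)=I$
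correspond bijectively to the strata of $D_I$. Therefore
\begin{equation}\label{graded}
\operatorname{gr}P\cong\bigoplus_{I\subset N,\ |I|\ge2}\Sigma^2K(D_I),
\end{equation}
where $\Sigma^2$ shifts the degree and leaves the level unchanged. Thus $P$ is
a resolution.

\smallskip\noindent\emph{Step 3: the rest cancels.}
The strata $Y_0$ belonging to the root leg make up a closed section of $\pi$.
Their cohomology is a subcomplex $P'\cong K\cy{S}$, which is also a resolution.
It remains to show that $K\cy{S^+}/(P\oplus P')$ is acyclic. Filter it by the
dimension of the stratum $Y\subset\Mbar_S$. Every edge or leg other than the
root enters exactly one vertex, so the graded piece belonging to $Y$ is the
two-term complex
\[
\bigoplus_vH^\bullet(Y_v)/\pi^*H^\bullet(Y)\ \xrightarrow{\ \Res\ }\
\bigoplus_v\ \bigoplus_{e\in\In(v)}H^{\bullet-1}(Y_e).
\]
View this map as a block matrix indexed by the vertices. Its diagonal blocks
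are isomorphisms, by Lemma \ref{line}. The only other block with source $v$ is
the residue at the edge leaving $v$, and that edge enters a vertex nearer the
root. The matrix is therefore triangular and invertible.
\end{proof}

\section{Koszul duality}

We now deduce Getzler's theorem from Theorem \ref{exact}, and then read off the
relations of both operads from the divisors of cross-ratios.

\begin{theorem}\label{main}
There are natural quasi-isomorphisms of cyclic operads
\[
\BB\Grav\to\Hycom\qquad\text{and}\qquad\BB\Hycom\to\Grav .
\]
Both operads are quadratic and Koszul, with $\Grav^!\cong\Hycom$ and
$\Hycom^!\cong\Grav$. The generators of $\Hycom$ are the fundamental classes
$[\Mbar_S]$, and those of $\Grav$ are the classes of a point in $H_0(\M_S)$.
\end{theorem}

\begin{proof}
Take $X=\Mbar_S$ in \eqref{ss}. By Theorem \ref{exact}, $E^2_{pq}=0$ for
$p\ne q$. So $E^2$ lies in even total degree and the spectral sequence
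collapses. The odd homology of $X$ vanishes, and $E^2_{pp}=H_{2p}(X)$. If
$\dim Y=p$, the class $1\in H^0(Y)\subset E^1_{pp}$ is the image of
$[\overline Y]\in H_{2p}(X_p)$, and so represents $[\overline Y]\in H_{2p}(X)$.
Hence the map
\[
\Psi:K\cy{S}\to H_\bullet(\Mbar_S),
\]
which sends $1\in H^0(Y)$ to $[\overline Y]$ and vanishes in positive level, is
a quasi-isomorphism. It commutes with relabelling. Gluing maps a product of
closed strata isomorphically onto a closed stratum, so $\Psi$ is a morphism of
cyclic operads $\BB\Grav\to\Hycom$.

Give $\Hycom$ the level grading by complex codimension, in which
$H_{2(|S|-3-j)}(\Mbar_S)$ has level $j$. Then $\Psi$ kills $\Grav_j^\vee$ for
$j>0$, and takes the basis element $1\in H^0(\M_S)$ of $\Grav_0^\vee\cy{S}$ to
the basis element $[\Mbar_S]$ of $\Hycom_0\cy{S}$. Lemma \ref{formal} gives all
the remaining assertions.
\end{proof}

\begin{theorem}\label{relations}
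With these generators, $\Hycom$ is presented by the relations \eqref{hycom},
and $\Grav$ by the relations \eqref{grav}.
\end{theorem}

\begin{proof}
Let $S=N\sqcup\{0\}$ with $|N|\ge3$. The space $\TT_1\Hycom_0\cy{S}$ has a
basis indexed by the boundary divisors. We write $\delta_I$, $2\le|I|<|N|$, for
the element belonging to $D_I$; it is the operation $((x_I),x_{N\setminus I})$.
Since $\Hycom\cong\Grav^!$, the relations of $\Hycom$ are the image $R$ of
\begin{equation}\label{div}
\partial:H^1(\M_S)\to\bigoplus_I\F\delta_I .
\end{equation}
Since $\Grav$ is quadratic, its relations are the kernel of the product
$\TT_1\Grav_0\to\Grav_1$. This product is the transpose of \eqref{div}, so its
kernel is the annihilator of $R$.

Place the point $0$ at infinity, and let $z_a\in\C$, $a\in N$, be the other
marked points. For distinct $a,b,c\in N$, the cross-ratio
\[
f_{abc}=\frac{z_a-z_b}{z_b-z_c}
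\]
is an invertible function on $\M_S$. The classes $\langle f_{abc}\rangle$ span
$H^1(\M_S)$. This follows by induction from Lemma \ref{line}, applied to the
open stratum, because $\langle f_{*bc}\rangle$ has residue $1$ on $Y_b$ and $0$
on the other incoming sections.

Near a general point of $D_I$, we may write $z_i=u+tw_i$ for $i\in I$, where
$t$ is a local equation of $D_I$, the $w_i$ are distinct, and $u$ and the $z_i$
with $i\notin I$ are distinct. So $z_a-z_b$ has order $1$ if $a,b\in I$, and
order $0$ otherwise. By (R3),
\begin{equation}\label{cross}
\partial\langle f_{abc}\rangle
=\sum_{I\ni a,b}\delta_I-\sum_{I\ni b,c}\delta_I .
\end{equation}
Cancelling the terms with $a,b,c\in I$ leaves the relation \eqref{hycom}.

Let $p$ range over the two-element subsets of $N$. The coefficient of
$\delta_I$ in \eqref{cross} is $\sum_{p\subset I}\lambda_p$, where
$\lambda_{\{a,b\}}=1$, $\lambda_{\{b,c\}}=-1$, and the other $\lambda_p$ are
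zero. Any two pairs are joined by a chain of overlapping pairs, so these
vectors $(\lambda_p)$ span the hyperplane $\sum_p\lambda_p=0$. Therefore $R$
consists of the sums $\sum_I\lambda_I\delta_I$ which satisfy
\begin{equation}\label{equations}
\sum_{p\subset I}\lambda_p=\lambda_I\quad(3\le|I|<|N|),\qquad
\sum_{p\subset N}\lambda_p=0 ,
\end{equation}
and these equations span the annihilator of $R$. In
$\Lambda^{-1}\Grav(n)=\Sigma H_\bullet(\M_{0,n+1})$, every generator is
symmetric of degree $1$. So by \S\ref{cobar}, the coordinate function
$\lambda_I$ corresponds to the operation $\{\{x_I\},x_{N\setminus I}\}$, up to
a sign independent of $I$. This turns \eqref{equations} into \eqref{grav}.
\end{proof}

\subsection{Free algebras}
The introduction of \cite{G95} expresses the duality in terms of algebras, and
this version follows formally. Let $\F$ have characteristic zero, let $\cA$ be
either of our operads, and let $\cB$ be the other. After adjoining units,
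$\BB\cB$ is the usual cobar construction $\Omega\mathcal C$ of the cooperad
$\mathcal C=\F\oplus\Sigma\cB^\vee$. Theorem \ref{main} thus gives a twisting
morphism $\kappa:\mathcal C\to\cA$. For an $\cA$-algebra $A$, let
$\mathsf LQA=\mathcal C\circ_\kappa A$ be the associated bar complex. It maps
to the complex $QA$ of indecomposables.

For a twisting morphism between connected weight graded objects,
$\Omega\mathcal C\to\cA$ is a quasi-isomorphism if and only if the augmentation
$\mathcal C\circ_\kappa\cA\to\F$ is one \cite[\S6.6]{LV}. Here we may take the
weight to be the arity minus one. Evaluating $\mathcal C\circ_\kappa\cA$ on a
chain complex $V$ shows that $\mathsf LQA\to QA=V$ is a quasi-isomorphism when
$A$ is the free hypercommutative or gravity algebra on $V$.

\section{The Poincar\'e polynomial of $\Mbar_{0,n}$}

The proof of Theorem \ref{exact} also computes
$h_n(q)=\sum_iq^i\dim H_{2i}(\Mbar_{0,n})$. The inclusion
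$P\oplus P'\subset K\cy{S^+}$ is a quasi-isomorphism. The pieces in
\eqref{graded} have homology only in level $0$, so no cancellation occurs
between them. Taking $|S|=n$, we obtain
\[
h_3=1,\qquad
h_{n+1}=(1+q)h_n+q\sum_{i=2}^{n-2}\binom{n-1}{i}h_{i+1}\,h_{n-i+1}.
\]
This is Keel's recursion \cite{Keel}. It gives $h_4=1+q$, $h_5=1+5q+q^2$ and
$h_6=1+16q+16q^2+q^3$. As it does not depend on $\F$, we also recover his
result that the integral homology of $\Mbar_{0,n}$ is torsion free.

\end{document}
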